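\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\UU}{\mathbb U}
\newcommand{\Aff}{\mathbb A}
\newcommand{\calo}{\mathcal O}
\newcommand{\cala}{\mathcal A}
\newcommand{\cale}{\mathcal E}
\newcommand{\bm}{\mathbf m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

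\title{Semple towers and the exact range of finite generation for weighted jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Semple tower is the standard compactification of the quotient of the space of regular $k$-jets of curves by the non-reductive group of reparametrisations. Its Cox ring is the algebra of invariant jet differentials, with one weight for each stage of the tower. We determine exactly when this ring is finitely generated. For the fibre of the tower over a point of a manifold of dimension $n\ge2$, this happens if and only if $k\le4$. For the whole tower over $\PP^n$, it happens if and only if $k\le3$ or $(k,n)=(4,2)$. Beyond these ranges the multiplicities of irreducible representations are not piecewise quasi-polynomial. We also show that the algebra $\bigoplus_{m,d}H^0(\PP^n,E_{4,m}(d))$ of twisted invariant jet differentials of order four is not finitely generated when $n\ge3$. Hence no compactification of the space of curvilinear $4$-jets in $\PP^n$ is a Mori dream space.
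\end{abstract}

\maketitle

\section{Introduction}

The group $\GG_k=\UU_k\rtimes\CC^*$ of $k$-jets of automorphisms of $(\CC,0)$ acts on the bundle $J_k(X)$ of $k$-jets of curves in a complex manifold $X$ of dimension $n\ge2$. The $\UU_k$-invariant polynomials of weight $m$ on the fibres form Demailly's bundle $E_{k,m}$ of invariant jet differentials \cite{Dem}. Its negatively twisted sections are differential equations satisfied by all entire curves in a projective $X$. Since $\GG_k$ is not reductive, classical invariant theory does not say whether the resulting algebras are finitely generated, nor how they decompose into irreducible representations.

Both questions go back to Demailly. The fibre of $\bigoplus_mE_{k,m}$ was shown to be finitely generated by Rousseau \cite{Ro} for $k=3$, and by Merker \cite{Me} for $k=4$ and for $(k,n)=(5,2)$, through the computation of generators. The general problem was the first motivation for the work of B\'erczi and Kirwan \cite{BK} on graded unipotent groups, whose aim is a projective quotient as well behaved as those of reductive GIT.

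The standard compactification of the quotient $J_k^{\reg}(X)/\GG_k$ of the regular jets is the Semple tower $X_k\to\dots\to X_1\to X$ of $\PP^{n-1}$-bundles. Each stage has a tautological line bundle, so there is a line bundle $\calo(\bm)$ on $X_k$ for each $\bm\in\ZZ^k$. It is these weighted line bundles that are used to produce jet differentials on hypersurfaces, for instance in \cite{DMR}. Let $R_{n,k}$ be a fibre of $X_k\to X$, and let
\[
\cala_{n,k}=\bigoplus_{\bm\in\NN^k}H^0(R_{n,k},\calo(\bm))
\]
be the algebra of \emph{weighted invariant jet differentials}. The group $\GL(n)$ acts on it, and the summand with $\bm=(0,\dots,0,m)$ is the fibre of $E_{k,m}$. Summing over $\ZZ^k$ instead gives the Cox ring of $R_{n,k}$. If this ring is finitely generated then $R_{n,k}$ is called a Mori dream space, and it is a classical GIT quotient of the spectrum of its Cox ring \cite{HK}.

Our main theorem settles both questions for this algebra, in all orders and dimensions.

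\begin{theorem}\label{maina}
For $n\ge2$ and $k\ge1$ the following are equivalent:
\begin{enumerate}
\item $k\le4$;
\item $R_{n,k}$ is a Mori dream space;
\item $\cala_{n,k}$ is finitely generated;
\item the pairs $(\bm,\lambda)$ such that the highest weight $\lambda$ occurs in degree $\bm$ in $\cala_{n,k}$ span a finitely generated convex cone;
\item the multiplicity of $\lambda$ in degree $\bm$ is a piecewise quasi-polynomial function of $(\bm,\lambda)$.
\end{enumerate}
\end{theorem}

So from order five onwards there is no rule of Littlewood--Richardson type for these multiplicities: they do not count the lattice points of any polytope with finitely many rational linear inequalities depending linearly on $(\bm,\lambda)$. The failure occurs already for $(k,n)=(5,2)$, where the algebra with a single weight is finitely generated.

Over projective space the threshold is lower, and the failure no longer depends on the compactification. Let
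\[
\cale_{n,k}=\bigoplus_{m,d}H^0(\PP^n,E_{k,m}\otimes\calo(d)).
\]
The analogous algebra of Green--Griffiths jet differentials, on which no $\UU_k$-invariance is imposed, is finitely generated for all $k$ and $n$ by a theorem of Etesse \cite{Et}.

\begin{theorem}\label{mainb}
Let $n\ge2$.
\begin{enumerate}
\item The $k$th stage of the Semple tower over $\PP^n$ is a Mori dream space if and only if $k\le3$ or $(k,n)=(4,2)$. In these cases $\cale_{n,k}$ is finitely generated. In all other cases the multiplicities for $\GL(n+1)$ in the Cox ring are not piecewise quasi-polynomial.
\item If $n\ge3$ then $\cale_{n,4}$ is not finitely generated. The closed cone spanned by its degrees and highest weights is not polyhedral, and its multiplicities are not piecewise quasi-polynomial.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
If $n\ge3$ then no normal projective variety containing $J_4^{\reg}(\PP^n)/\GG_4$ as an open subset is a Mori dream space. This applies in particular to the normalised closure, in the Hilbert scheme of five points in $\PP^n$, of the locus of curvilinear subschemes supported at one point.
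\end{corollary}

\begin{rem}
Theorem \ref{maina} recovers the finite generation of the fibre of $\bigoplus_mE_{k,m}$ for $k\le4$ without computing generators. Its negative half does not pass to this subalgebra, as the case $(k,n)=(5,2)$ shows. We make no claim about that subalgebra in the other cases with $k\ge5$, nor about $\cale_{n,k}$ for $k\ge5$.
\end{rem}

We prove the theorems by dividing by a Borel subgroup of the general linear group, as Knop \cite{Kn} did for actions of complexity one. In each of the three critical cases the quotient is birational to a weighted projective plane, and the invariant divisors define blow-ups of this plane which can be found by hand. For $R_{n,4}$ we obtain a surface with big anticanonical class, to which a theorem of Testa, V\'arilly-Alvarado and Velasco \cite{TVV} applies. For $R_{2,5}$ and for $\cale_{n,4}$ we find a curve of arithmetic genus one and self-intersection zero, on which a divisor of degree zero has infinite order. The use of such curves against finite generation comes from the work of Nagata, Mukai and Totaro \cite{Na,Mu,To}; the form we need is a variant of a criterion of Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}. Weighted blow-ups of weighted planes also appear in Tevelev's recent counterexample \cite{Te} for $\GG_a^2$.

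The paper is organised as follows. In \S2 we relate highest weight vectors to divisors on the Borel quotient. In \S3 we put jets into normal form and describe the invariant divisors of the Semple tower. The theorems are proved in \S4, and \S5 contains some applications.

\section{Cox rings and Borel quotients}

Let $G$ be a general linear group, with Borel subgroup $B=TN$. Let $Z$ be a smooth irreducible $G$-variety with $\calo(Z)=\CC$, whose Picard group is freely generated by finitely many $G$-linearised line bundles. The Cox ring $R=\bigoplus_{L\in\Pic Z}H^0(Z,L)$ is a rational $G$-algebra, so it is finitely generated if and only if $R^N$ is \cite[\S16]{Gr}. The domain $R^N$ is graded by the lattice $\Lambda=\Pic Z\times\mathrm{Hom}(T,\CC^*)$. The dimension $\mu(\nu)$ of its part of degree $\nu=(L,\lambda)$ is the multiplicity of $\lambda$ in $H^0(Z,L)$, and is finite in all our examples. The \emph{weight cone} is the convex cone spanned by the support of $\mu$. We use the same terms for graded $G$-stable subalgebras of $R$.

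\begin{defn}
The function $\mu$ is \emph{piecewise quasi-polynomial} if $\Lambda$ is a finite union of sets $\nu_0+\NN\nu_1+\dots+\NN\nu_r$, on each of which $\mu$ is a polynomial in the $r$ coefficients.
\end{defn}

This property is preserved by restriction to a sublattice. It holds for vector partition functions \cite{St}, and therefore for finitely generated algebras.

\begin{lemma}\label{pqp}
If $\mu$ is piecewise quasi-polynomial then the closure of the weight cone is polyhedral.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be spanned by the vectors $\nu_i$, $i\ge1$, of those pieces on which the polynomial is nonzero. The support of $\mu$ is a semigroup lying within a bounded distance of $\mathcal C$, so it lies in $\mathcal C$. Conversely, each of these polynomials is nonzero at infinitely many points of some half-line with direction $\nu_i$. Thus $\mathcal C$ is the closure of the weight cone.
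\end{proof}

\subsection{Passing to the quotient}

Put $K=\CC(Z)^B$. For a $B$-stable prime divisor $D$ of $Z$, let $v_D$ be the restriction of $\ord_D$ to $K$. If $S$ is a normal projective variety with function field $K$, we say that $D$ \emph{lies over} a prime divisor $\Gamma$ of $S$ when $v_D=e_D\ord_\Gamma$ with $e_D>0$.

Every $B$-stable divisor is the divisor of a rational $B$-eigensection of a line bundle, unique up to a scalar, and so has a degree in $\Lambda$. The divisors of degree zero are those of the elements of $K^*$, and the degrees of the effective divisors form the support of $\mu$.

\begin{prop}\label{transfer}
Let $S$ be a rational projective variety with quotient singularities and function field $K$.
\begin{enumerate}
\item Suppose that a divisor $D_\Gamma$ lying over $\Gamma$ can be chosen for every prime divisor $\Gamma$ of $S$. Then there is a linear map which takes the weight cone of $R$ onto the effective cone of $S$, and kills the degrees of all $B$-stable prime divisors which were not chosen.
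\item Suppose that $S$ is smooth, that $\Cox(S)$ is finitely generated, and that every $D$ with $v_D\ne0$ lies over a prime divisor of $S$. Then $R$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Send $D_\Gamma$ to $\Gamma/e_{D_\Gamma}$ and the other $B$-stable prime divisors to zero. This takes $\dv_Z(h)$ to $\dv_S(h)$ for $h\in K^*$, so it induces a linear map from degrees to divisor classes with the stated properties.

(2) By Rosenlicht's theorem, a $B$-stable open set $Z^\circ\subset Z$ maps smoothly onto an open set $S^\circ\subset S$ with the $B$-orbits as fibres. Let $\Sigma$ and $\Sigma'$ be the finite sets of prime divisors in $Z\setminus Z^\circ$ and $S\setminus S^\circ$. After shrinking $S^\circ$ we may assume that $\Sigma'$ generates $\Pic S$, and that each $D\in\Sigma$ with $v_D\ne0$ lies over some $\Gamma(D)\in\Sigma'$. Modulo $\dv(K^*)$, every $B$-stable divisor is then supported on $\Sigma$. Hence $R^N$ is a quotient of
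\[
\bigoplus_{(n_D)\in\ZZ^\Sigma}\{h\in\calo(S^\circ): v_D(h)\ge-n_D\text{ for all }D\in\Sigma\}.
\]
This algebra is in turn a quotient of $\bigoplus H^0(S,\sum_{\Gamma\in\Sigma'}l_\Gamma\Gamma)$, where the direct sum is over all $((n_D),(l_\Gamma))$ satisfying $n_D\ge e_Dl_{\Gamma(D)}$ if $v_D\ne0$, and $n_D\ge0$ if $v_D=0$. The last algebra is the part of a Laurent polynomial ring over $\Cox(S)$ whose degrees lie in a rational polyhedral cone, so it is finitely generated.
\end{proof}

In particular $R$ is finitely generated whenever $K=\CC$ or $K=\CC(\PP^1)$. For surfaces we will use the following result.

\begin{theorem}[\cite{TVV}]\label{big}
A smooth projective rational surface with big anticanonical divisor has a finitely generated Cox ring.
\end{theorem}

\subsection{Surfaces with non-polyhedral effective cone}

For an irreducible curve the next lemma is essentially contained in \cite{CLTU}.

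\begin{lemma}\label{genusone}
Let $S$ be a rational projective surface with quotient singularities and Picard number $\rho$. Let $C=\sum C_i$ be a connected reduced curve in its smooth locus, with at most $\rho-2$ components. Suppose that $L$ is a divisor on $S$ such that
\[
C\cdot C_i=L\cdot C_i=0\quad\text{for all }i
\]
and $\calo_C(L)$ has infinite order in $\Pic C$. Then the closed effective cone of $S$ is not polyhedral.
\end{lemma}

\begin{proof}
Suppose that it is polyhedral. Its classes of non-negative square form the closed positive cone, which is round. At any nonzero class of this kind there is therefore at most one supporting hyperplane. Since $\rho\ge3$, all extremal rays have negative square, and so are spanned by irreducible curves \cite[II.4.12]{Ko}.

As $C$ is nef with $C^2=0$, the only supporting hyperplane at $C$ is $C^\perp$. So $C$ lies in the relative interior of a facet spanning $C^\perp$. Each of the curves generating this facet is a component of $C$ or is disjoint from $C$. The second kind occurs, because $\dim C^\perp=\rho-1$. Thus $C\equiv A+A'$, where $A$ and $A'\neq0$ are effective rational divisors, $A$ is supported on $C$, and $A'$ is disjoint from $C$. Now $A\cdot C_i=0$ for all $i$, so $A=tC$ by Zariski's lemma, and $(1-t)C\equiv A'$ with $t<1$.

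In the same way $L\in C^\perp$ is equivalent to a rational multiple of $C$ plus a rational divisor disjoint from $C$. Numerical and rational linear equivalence agree on $S$. Hence a nonzero multiple of $L$ is linearly equivalent to a divisor disjoint from $C$, and $\calo_C(L)$ has finite order. This is a contradiction.
\end{proof}

By the \emph{$(1,2)$-valuation} at a smooth point of a surface, in a given tangent direction, we mean the monomial valuation with weights $1,2$ in local coordinates $u,w$ such that $w=0$ has that direction. It is obtained by blowing up the point and then the direction. It is also the order along the exceptional curve $\Gamma$ of a single weighted blow-up, with $\Gamma^2=-1/2$. If $C$ is a smooth curve having the given direction, its strict transform is its pull-back minus $2\Gamma$, and meets $\Gamma$ transversally at one smooth point of the surface. Its self-intersection therefore drops by $2$.

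\section{Jets, normal forms and the Semple tower}

\subsection{The tower}

We recall the construction from \cite[\S\S5--6]{Dem}. Put $X_0=X$ and $V_0=T_X$. Let $X_j$ be the bundle of lines in $V_{j-1}$, and let $V_j\subset T_{X_j}$ be the inverse image of the tautological line $\calo_{X_j}(-1)$. For $j\ge2$ the lines tangent to the fibres of $X_{j-1}\to X_{j-2}$ form a divisor $D_j$. Suppressing pull-backs to $X_k$, we have
\[
\calo_{X_j}(1)=\calo_{X_{j-1}}(1)\otimes\calo(D_j),\qquad
X_k^{\reg}:=X_k\setminus\bigcup_jD_j=J_k^{\reg}(X)/\GG_k .
\]
The singular jets have codimension $n\ge2$. So, with $\calo(\bm)=\bigotimes_j\calo_{X_j}(m_j)$ and $m=\sum m_j$,
\begin{equation}\label{sections}
H^0(R_{n,k},\calo(\bm))=\Big\{Q\in E_{k,m}:\ \ord_{D_j}\big(Q/(f_1')^m\big)\ge-\sum_{i\ge j}m_i\ \text{ for } 2\le j\le k\Big\},
\end{equation}
where $E_{k,m}$ here denotes the fibre. For the same reason $\cale_{n,k}$ is the Cox ring of $X_k^{\reg}$ when $X=\PP^n$.

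\subsection{Normal forms}

We represent a jet in $\PP^n$ by a tuple $(f_0,\dots,f_n)$ of elements of $\CC[t]/t^{k+1}$, up to multiplication by a unit, and take $G=\GL(n+1)$. For the fibre $R_{n,k}$ we fix $f_0=1$, require $f_i(0)=0$ for $i\ge1$, and take $G=\GL(n)$. In both cases $B$ rescales each $f_i$ and adds to it multiples of the earlier functions. For $i\le\min(n,k)$ the Wronskian
\[
W_i=\det\big(f_r^{(s)}(0)\big)_{0\le r,s\le i}
\]
defines a $B$-stable prime divisor $\Delta_i$, with $\Delta_0$ absent in the case of the fibre.

Where no $W_i$ vanishes, $B$ brings a jet to a unique form in which $f_i=t^i+O(t^{i+1})$ for every $i$. Dividing by $f_0$ and reparametrising, we can then make $f_0=1$ and $f_1=t$. The remaining coefficients are coordinates on an affine space $\Aff$. Rescaling $t$ gives weight $j-i$ to the coefficient of $t^j$ in $f_i$. Thus $K$ is the function field of the weighted projective space $\PP(\Aff)$, or is $\CC$ if $\dim\Aff\le1$. The $B$-stable prime divisors are the $\Delta_i$, the $D_j$, and one divisor for each irreducible homogeneous polynomial on $\Aff$.

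Suppose for a moment that $n\ge k$. For $i<k$ the flow $f_i\mapsto f_i+\kappa f_{i+1}$ preserves the conditions $f_j=t^j+O(t^{j+1})$, and commutes with multiplication by units and with reparametrisation. It therefore induces a locally nilpotent derivation $\partial_i$ of $\calo(\Aff)$. Write $\deg_iF$ for the largest $r$ with $\partial_i^rF\ne0$. For smaller $n$ we define $\deg_iF$ by adjoining auxiliary functions $f_{n+1},\dots,f_k$.

\begin{lemma}\label{colours}
Regard $F\in\calo(\Aff)$ as a rational function of the jet. Then $\ord_{\Delta_i}F=-\deg_iF$ for $i<k$, and $\ord_{\Delta_k}F=0$.
\end{lemma}

\begin{proof}
Take general $f_j=t^j+O(t^{j+1})$. The family
\[
(\dots,f_{i-1},\ \epsilon f_i+f_{i+1},\ f_i,\ f_{i+2},\dots)
\]
crosses $\Delta_i$ transversally at $\epsilon=0$. By Gaussian elimination, a general point of $\Delta_i$ is $B$-equivalent to such a crossing point. For $\epsilon\ne0$ the jet is $B$-equivalent to the image of $(f_j)$ under the flow at time $\kappa=1/\epsilon$. Along the family, $F$ is therefore a polynomial of degree $\deg_iF$ in $1/\epsilon$. The last assertion holds because $F$ does not depend on $f_k$.
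\end{proof}

\subsection{The boundary divisors}\label{boundary}

Put $x=f_1$, and write $y_i$ for $f_i$ as a function of $x$. The derivatives $y_i^{(r)}$ with $i\ge2$ and $1\le r<j$ are affine coordinates on $R_{n,j-1}$, and $dx$ together with the $dy_i^{(j-1)}$ are fibre coordinates on $V_{j-1}$. Near a general point of $D_j$ we parametrise curves by $s=y_2^{(j-1)}-y_2^{(j-1)}(0)$. The coefficients of $s,\dots,s^{k-j+1}$ in $x$ and in $y_3^{(j-1)},\dots,y_n^{(j-1)}$ then complete a system of coordinates on $R_{n,k}$. If
\[
x=\epsilon s+x_2s^2+x_3s^3+\cdots,
\]
then $D_j$ is given by $\epsilon=0$. To return to the normal form we invert this series:
\begin{equation}\label{inverse}
\begin{gathered}
\epsilon s=x+zx^2+(2-u)z^2x^3+(5-5u+w)z^3x^4+\cdots,\\
z=-x_2/\epsilon^2,\qquad u=\epsilon x_3/x_2^2,\qquad w=\epsilon^2x_4/x_2^3 .
\end{gathered}
\end{equation}
Note that the order along $D_j$ of a function of $f_1$ and $f_2$ alone does not depend on $n$.

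\section{Proof of the theorems}

If $k\le3$ then $K=\CC$, and if $(k,n)=(4,2)$ then $K=\CC(\PP^1)$. In these cases the Cox rings of $R_{n,k}$, and of $X_k$ and $X_k^{\reg}$ for $X=\PP^n$, are finitely generated by Proposition \ref{transfer}(2). Three further cases decide the theorems.

\subsection{Order four over projective space}\label{fourglobal}

Let $k=4$ and $n\ge3$. The normal form is
\[
f_2=t^2+at^3+bt^4,\qquad f_3=t^3+ct^4,
\]
so $\PP(\Aff)=\PP(1,1,2)$ with coordinates $[a:c:b]$. After restoring $f_0=1$ and $f_1=t$, the first two flows change $f_i$ to first order by $t^2f_i'-tf_i$ and by $-f_2f_i'$ respectively. This gives the following table, in which $\ker\partial_i=\CC[\ell_i,q_i]$ and $P_i$ is the point $\ell_i=q_i=0$.
\[
\begin{array}{c|c|c|c|c}
i&\partial_i&\ell_i&q_i&P_i\\ \hline
0&\partial_a+2\partial_c+2a\partial_b&c-2a&b-a^2&[1:2:1]\\
1&-(2\partial_a+3\partial_c+5a\partial_b)&2c-3a&4b-5a^2&[2:3:5]\\
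2&\partial_a+c\partial_b&c&b-ac&[1:0:0]\\
3&\partial_c&a&b&[0:1:0]
\end{array}
\]
If $\ell$ is a linear form with $\partial_i\ell=1$, then $\ell,\ell_i,q_i$ are coordinates on $\Aff$ and $\deg_i$ is the degree in $\ell$. By Lemma \ref{colours}, $v_{\Delta_i}$ is therefore the $(1,2)$-valuation at $P_i$ in the direction of $q_i=0$.

\begin{prop}\label{propa}
Let $X=\PP^n$ with $n\ge3$. The closed weight cones of the Cox rings of $X_4$ and of $X_4^{\reg}$ are not polyhedral.
\end{prop}

\begin{proof}
Let $S$ be the weighted blow-up of $\PP(1,1,2)$ at these four valuations, with exceptional curves $\Gamma_0,\dots,\Gamma_3$. It has Picard number $5$, and some $B$-stable divisor lies over each of its curves. By Proposition \ref{transfer}(1) it suffices to show that the closed effective cone of $S$ is not polyhedral.

Let $C_1$ and $C_2$ be the strict transforms of the smooth rational curves
\[
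4b-5a^2=0,\qquad 4b-4ac+c^2=0 .
\]
The first polynomial is killed by $\partial_1$ and $\partial_3$ and does not vanish at $P_0$ or $P_2$. The second is killed by $\partial_0$ and $\partial_2$ and does not vanish at $P_1$ or $P_3$. Both curves avoid the singular point of $\PP(1,1,2)$ and have self-intersection $2$ there. Hence $C_1^2=C_2^2=-2$. They meet transversally at the two points where $c/a=2\pm\sqrt{-1}$. So $C=C_1+C_2$ is a cycle in the smooth locus of $S$, with $C\cdot C_1=C\cdot C_2=0$.

The divisor $L=\Gamma_1-\Gamma_3$ is disjoint from $C_2$, and restricts on $C_1$ to the divisor of the function $2c/a-3$. Its class in $\Pic^0C=\CC^*$ is the ratio of the values of this function at the two nodes, namely
\[
\frac{1+2\sqrt{-1}}{1-2\sqrt{-1}}=\frac{-3+4\sqrt{-1}}5 .
\]
This is not an algebraic integer, so it is not a root of unity, and Lemma \ref{genusone} applies.
\end{proof}

\subsection{Order four in the fibre}

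In the fibre the divisor $\Delta_0$ disappears, but all the boundary divisors must be taken into account.

\begin{prop}\label{propb}
The Cox ring of $R_{n,4}$ is finitely generated for $n\ge3$.
\end{prop}

\begin{proof}
We compute $v_{D_2}$, $v_{D_3}$ and $v_{D_4}$ from \S\ref{boundary}, taking $t=x$.

For $D_2$, the derivatives of the normalised functions $f_2,f_3$ are proportional to $s$ and to $s^2+\gamma s^3$, where $\gamma$ is independent of $\epsilon,x_2,x_3$. By \eqref{inverse} we have $\frac32a=z$, $2b=(2-u)z^2$ and $\frac43c=2z+\gamma/\epsilon$. Thus
\[
\frac ca=\frac94\Big(1-\frac{\epsilon\gamma}{2x_2}\Big),\qquad
\frac b{a^2}=\frac94\Big(1-\frac{\epsilon x_3}{2x_2^2}\Big).
\]
So $v_{D_2}$ is the order of vanishing at the smooth point $P=[1:\frac94:\frac94]$.

For $D_4$, the function $a$ is a unit, $b$ and $c$ have simple poles, and $b/ac$ is not constant on $D_4$. Since $a/c$ and $b/c^2$ are local coordinates at $P_3$, the valuation $v_{D_4}$ is the order along the exceptional curve $\Gamma$ of the ordinary blow-up of $P_3$. The functions $a/c$ and $b/ac$ are coordinates on a chart of this blow-up.

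For $D_3$, the second derivatives of the normalised $f_2,f_3$ are proportional to $s_0+s$ and $s+\gamma s^2$, with $s_0,\gamma,\epsilon,x_2$ independent. Now $3a=1/(s_0\epsilon)$, $2b=az$ and $2c=z+\gamma/\epsilon$. So $a/c$ and
\[
\frac{ac}b-1=-\frac{\epsilon\gamma}{x_2}
\]
vanish simply along $D_3$, and their ratio is not constant on it. Hence $v_{D_3}$ is the order of vanishing at the point $b/ac=1$ of $\Gamma$.

Starting from the minimal resolution $\mathbb F_2$ of $\PP(1,1,2)$, we blow up twice for each of $\Delta_1,\Delta_2,\Delta_3$, and once for each of $D_2,D_3$. On the resulting smooth surface $S$, every nonzero $v_D$ is a multiple of the order along a curve. We have $K_S^2=8-8=0$, so $-K_S$ is effective by Riemann--Roch.

The curve $\Gamma$ has been blown up at $b/ac=0$ for $\Delta_3$ and at $b/ac=1$ for $D_3$. It is now a smooth rational curve of self-intersection $-3$, so $-K_S$ is not nef. In the Zariski decomposition $-K_S=A_++A_-$ we therefore have $A_-\ne0$ and $A_+^2=-A_-^2>0$. Thus $-K_S$ is big, and the result follows from Theorem \ref{big} and Proposition \ref{transfer}(2).
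\end{proof}

\subsection{Order five}\label{five}

Let $(k,n)=(5,2)$, with normal form $f_2=t^2+at^3+bt^4+et^5$. On $\PP(\Aff)=\PP(1,2,3)$ we use the coordinates
\[
a,\qquad p=5a^2-4b,\qquad q=a^3-\tfrac32ab+\tfrac12e .
\]
We need four valuations.
\begin{itemize}
\item[$\Delta_1$:] Here $-\partial_1=2\partial_a+5a\partial_b+(3a^2+6b)\partial_e$, which kills $p$ and $q$. So $v_{\Delta_1}$ is minus the degree in $a$, in the coordinates $a,p,q$.
\item[$D_5$:] The functions $a,b$ are independent units along $D_5$, and $e$ has a simple pole with independent residue. So $v_{D_5}$ is minus the degree in $q$.
\item[$\Delta_2$:] The flow adds a general $f_3$ to $f_2$, so $\deg_2$ is the ordinary degree in $a,b,e$. Thus $v_{\Delta_2}$ has weights $1,2$ in $b/a^2,e/a^3$. In the chart $a=1$ it is the $(1,2)$-valuation at $(p,q)=(5,1)$ in the direction $dq/dp=3/8$.
\item[$D_2$:] By \eqref{inverse} we have $\frac32a=z$, $2b=(2-u)z^2$ and $\frac52e=(5-5u+w)z^3$. Hence
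\[
p/a^2=-4+\tfrac92u,\qquad q/a^3=1-\tfrac{27}{16}u+\tfrac{27}{40}w .
\]
So $v_{D_2}$ is the $(1,2)$-valuation at $(p,q)=(-4,1)$ in the direction $dq/dp=-3/8$.
\end{itemize}

The open set $p\ne0$ in $\PP(1,2,3)$ is the quotient of the plane $p=1$ by $(a,q)\mapsto(-a,-q)$. Compactify it to $S_0=(\PP^1\times\PP^1)/\{\pm1\}$. Then $\Delta_1$ lies over the curve $\Gamma_1=\{a=\infty\}$, and $D_5$ lies over the curve $q=\infty$. Let $S$ be the weighted blow-up of $S_0$ at $v_{\Delta_2}$ and $v_{D_2}$, and let $\Gamma_2$ be the exceptional curve for $v_{\Delta_2}$. This surface has Picard number $4$, and some $B$-stable divisor lies over each of its curves.

\begin{lemma}\label{elliptic}
The closed effective cone of $S$ is not polyhedral.
\end{lemma}

\begin{proof}
Consider the form of weight eight
\[
F=11p^4+a^2p^3-80pq^2-392ap^2q+3200a^2q^2 .
\]
Setting $p=1$ gives a curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$, which is stable under the involution and avoids its four fixed points. Its image $C_0$ lies in the smooth locus of $S_0$, and has arithmetic genus one and $C_0^2=4$.

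In the chart $a=1$ the coefficients of $F$ as a quadratic in $q$ are coprime, and its discriminant is $64p^3(5p-4)(11p+50)$. So $C_0$ is irreducible of geometric genus one, and hence smooth. With $\xi=55p/a^2-44$ it is the elliptic curve
\begin{equation}\label{curve}
\eta^2=\xi(\xi+44)(\xi+294).
\end{equation}
In the same chart $F$ vanishes at $(5,1)$ and at $(-4,1)$, where $(F_p,F_q)$ equals $(1575,-4200)$ and $(288,768)$ respectively. The slopes of $C_0$ at these points are therefore $3/8$ and $-3/8$. Consequently its strict transform $C$ lies in the smooth locus of $S$, and $C^2=4-2-2=0$.

Each of $\Gamma_1$ and $\Gamma_2$ meets $C$ transversally at one point. For $\Gamma_1$ this is the image of the two points with $a=\infty$ and $1+3200q^2=0$. There $p/a^2=0$, so it is the $2$-torsion point $(-44,0)$ of \eqref{curve}. For $\Gamma_2$ we have $p/a^2=5$, so the point is $(231,\pm5775)$. By the duplication formula, twice this point has
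\[
\xi=\Big(\frac{231^2-44\cdot294}{2\cdot5775}\Big)^2=\frac{49}4 .
\]
This is not an integer, so the point has infinite order by the Nagell--Lutz theorem. Lemma \ref{genusone} now applies with $L=\Gamma_2-\Gamma_1$.
\end{proof}

\begin{prop}\label{propc}
The closed weight cones of $\cala_{2,5}$, and of the Cox ring of $X_5$ for $X=\PP^2$, are not polyhedral.
\end{prop}

\begin{proof}
Over the affine plane $f_0(0)\ne0$ the tower $X_5$ is the product $\CC^2\times R_{2,5}$. It has the same field $K$ as $R_{2,5}$, and all the valuations above occur on it. So Proposition \ref{transfer}(1) and Lemma \ref{elliptic} prove the assertion for $X_5$, and also for the Cox ring of $R_{2,5}$.

It remains to show that the weight cone of the subalgebra $\cala_{2,5}$ still maps onto the effective cone of $S$. The invariant $M=W_2^2\,p$ has weight $8$. Since $\deg_1p=0$ and $\deg_2p=2$, it has order zero along $\Delta_1$ and $\Delta_2$. Writing $y=y_2$, the function $M/(f_1')^8$ is proportional to $5(y''')^2-3y''y''''$. By \eqref{inverse}, $y^{(j-1+r)}$ has a pole of order $2r-1$ along $D_j$ for $r\ge1$. As $p/a^2$ is a unit along $D_2$, the pole orders of $M/(f_1')^8$ along $D_2,D_3,D_4,D_5$ are $6,3,1,0$.

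By \eqref{sections}, $M$ is thus a section of $\calo(2,3,2,1,0)$ whose divisor is the prime divisor $p=0$. This lies over no curve of $S$, so the degree of $M$ is killed by the map of Proposition \ref{transfer}(1). A nonzero section of $\calo(\bm)$ always has $m_5\ge0$, as one sees on the fibres of the last stage. Its product with a high power of $M$ therefore lies in $\cala_{2,5}$, and the two weight cones have the same image.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{maina}]
Proposition \ref{propb} and the opening paragraph of this section show that (1) implies (2). Restricting degrees to the cone $\NN^k$ shows that (2) implies (3), and (3) implies both (4) and (5).

Let $k\ge5$, and suppose that (4) or (5) holds. Sections with $m_6=\dots=m_k=0$ are pulled back from $R_{n,5}$. Among them, the highest weight vectors of degree zero in each of $f_3,\dots,f_n$ are exactly those of $\cala_{2,5}$, by \eqref{sections} and the last sentence of \S\ref{boundary}. These conditions define a sublattice of $\Lambda$. They also define a face of the weight cone, since the degrees being set to zero are always non-negative. So (4) or (5) holds for $\cala_{2,5}$. By Lemma \ref{pqp}, either contradicts Proposition \ref{propc}.
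\end{proof}

\begin{proof}[Proof of Theorem \ref{mainb}]
The positive cases were treated at the start of this section. Part (2) follows from Proposition \ref{propa} and Lemma \ref{pqp}. For the negative cases of (1), note that for $j\le k$ the Cox ring of $X_j$ is the part of the Cox ring of $X_k$ with $m_{j+1}=\dots=m_k=0$. If the multiplicities for $X_k$ were piecewise quasi-polynomial, the same would hold for $X_j$. Taking $j=4$ when $n\ge3$ and $j=5$ when $n=2$ contradicts Proposition \ref{propa} or Proposition \ref{propc}. In particular the Cox ring of $X_k$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
If a normal projective variety contains $X_4^{\reg}$ as an open subset, then restriction maps its Cox ring onto $\cale_{n,4}$. Indeed, every section on $X_4^{\reg}$ extends once enough poles are allowed along the boundary. So this Cox ring is not finitely generated. Finally, taking the image of $\operatorname{Spec}\CC[t]/t^5$ identifies $X_4^{\reg}$ with the locus of curvilinear subschemes of length five supported at one point.
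\end{proof}

\section{Some applications}

We end with three further consequences of these computations.

\begin{ex}\textbf{Graded unipotent groups.}
A unipotent subgroup $U$ of $\SL(V)$ is a Grosshans subgroup if $\calo(\SL(V))^U$ is finitely generated; its invariants on every affine $\SL(V)$-variety are then finitely generated \cite{Gr}. For $k\le4$, Theorem \ref{maina} shows that the $\UU_k$-invariants of $k\times k$ matrices are finitely generated. Setting the determinant equal to $1$ recovers the fact that $\UU_k$ is a Grosshans subgroup of $\SL(k)$.

For jets in projective space the relevant group is
\[
U=(1+tV)\rtimes\UU_4\subset\SL(V),\qquad V=\CC[t]/t^5 .
\]
It has dimension $7$, and is a graded unipotent group in the sense of \cite{BK}. Since the tuples which do not define regular jets have codimension at least two, $\calo(V^{\oplus(n+1)})^U=\cale_{n,4}$. By Theorem \ref{mainb}, the $U$-invariants of three vectors are finitely generated and those of four vectors are not. So $U$ is not a Grosshans subgroup of $\SL(5)$.
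\end{ex}

\begin{ex}\textbf{Multiplicities in order four.}
Let $n\ge3$. By Lemma \ref{colours}, the highest weight vectors of $\cale_{n,4}$ are the products $F\prod_iW_i^{\lambda_i}$, where $\lambda_i\ge0$ and $F(a,c,b)$ is homogeneous with $\deg_iF\le\lambda_i$ for $0\le i\le3$. If $F$ has weight $r$, this product lies in $H^0(\PP^n,E_{4,m}(d))$ for
\[
d=\sum_i(i+1)\lambda_i,\qquad m=r+\sum_i\binom{i+1}2\lambda_i .
\]
The multiplicity there of the Young diagram with $\lambda_i$ columns of length $i+1$ is therefore
\[
h^0\Big(S,\ rH-\sum_{i=0}^3(r-\lambda_i)\Gamma_i\Big),
\]
where $S$ is the surface of \S\ref{fourglobal} and $H$ is the pull-back of $\calo(1)$. So although these multiplicities are not piecewise quasi-polynomial, they are all dimensions of linear systems on one explicit surface, the same for every $n\ge3$.
\end{ex}

\begin{ex}\textbf{Order five in dimension two, with a single weight.}
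The fibre of $\bigoplus_mE_{5,m}$ for $n=2$ is the Cox ring of $R_{2,5}\setminus\bigcup D_j$, so only $\Delta_1$ and $\Delta_2$ are involved. By \S\ref{five} they give weighted blow-ups of $\PP(1,2,3)$ at two smooth points, with weights $(2,3)$ and $(1,2)$. The anticanonical class $6H-4\Gamma_1-2\Gamma_2$ of the resulting surface has positive degree against $H$, and its square is $6-\frac{16}6-\frac42=\frac43$. It is therefore big, and so is the anticanonical class of the minimal resolution. Theorem \ref{big} and Proposition \ref{transfer}(2) give a short proof of Merker's theorem \cite{Me} that this algebra is finitely generated. The failure in Proposition \ref{propc} is thus caused by keeping track of the orders of vanishing along $D_2$ and $D_5$.
\end{ex}

\end{document}
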